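\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ok}{{\mathcal O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{The order of an integer as a limit of Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^{(k)}$ be the $k$-th derived set of the set of Pisot numbers.
Bertin showed in 1980 that every integer $a\ge 2$ belongs to $S^{(2a-2)}$.
We prove that it does not belong to $S^{(2a-1)}$. The proof rests on a sharp
bound for the dimension of the Newton polytope of an integer polynomial
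without zeros in the polydisc, which also extends Kronecker's theorem in
several variables.
\end{abstract}

\maketitle

\section{Derived sets of Pisot numbers}

A {\it Pisot number} is a real algebraic integer greater than one whose other
conjugates have modulus less than one. Salem \cite{Salem:44} proved that the
set $S$ of Pisot numbers is closed. Put $S^{(0)}=S$ and let $S^{(k+1)}$ be the
set of limit points of $S^{(k)}$. The {\it order} of $\theta\in S$ is its
Cantor--Bendixson rank
$$
\ord(\theta)=\sup\{k\ |\ \theta\in S^{(k)}\}.
$$
It is finite, because $\min S^{(k)}>k^{1/4}$ by a theorem of Dufresnoy and
Pisot \cite{DP:53b}. Boyd \cite{Boyd:79} improved this lower bound to
$k^{1/2}$. The least element of $S$ is the real root of $x^3-x-1$
\cite{Siegel:44}, that of $S^{(1)}$ is the golden mean \cite{DP:55}, and that
of $S^{(2)}$ is $2$ \cite{GH:65}. The order type of $S$ was found by Boyd and
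Mauldin \cite{BM:96}, but it does not tell us the order of a given number.

The simplest Pisot numbers are the integers $a\ge 2$. Bertin \cite{Bertin:80}
proved that
\begin{equation}
\label{Bertin}
a\in S^{(2a-2)} \qquad (a=2,3,\dots).
\end{equation}
Another proof, using graphs, is given by McKee and Smyth \cite{MS:05}.
The integer $a$ is the smallest known element of $S^{(2a-2)}$. These results give
$2a-2\le \ord(a)\le a^2$, and as far as we know the exact value has been
found only for $a=2$. We determine it for all $a$.

\begin{theorem}
\label{Main}
For every integer $a\ge 2$, we have $\ord(a)=2a-2$.
\end{theorem}

Limit points of $S$ are approached by roots of lacunary polynomials such as
$x^nP(x)+A(x)$. This description is due to Dufresnoy and Pisot \cite{DP:53a}
for $S^{(1)}$, and Grandet-Hugot \cite{GH:65} developed it for higher derived
sets. We regard the large powers of $x$ as independent variables and ask how
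many of them there can be.

Let $\D$ be the open unit disc and $\T$ the unit circle. A polynomial
$F=\sum c_{\alpha}x^{\alpha}\in \C[x_1,\dots,x_N]$ is {\it stable} if it has no
zero in $\D^N$. Its {\it dimension} $\dim F$ is the dimension of the linear span
of $\supp F=\{\alpha\ |\ c_{\alpha}\neq 0\}$. Put
$F^*=\sum \overline{c_{\alpha}}\,x^{d-\alpha}$, where $d$ is the vector of
partial degrees of $F$. We say that $F$ is {\it self-inversive} if $F^*/F$ is
constant. A stable polynomial is called {\it Lee--Yang} if it is
self-inversive, and {\it reduced} if it has no non-constant self-inversive
factor. Let $\Ok=\Z[(1+\sqrt{-3})/2]$ be the ring of Eisenstein integers.

\begin{theorem}
\label{Dim}
If $F$ is a reduced polynomial with coefficients in $\Ok$, then
$$
(\dim F)^2+4\le 4|F(0)|^2.
$$
In particular, $\dim F\le 2a-1$ if $F(0)=a$ is a positive integer.
\end{theorem}

The bound $2a-1$ is attained for every $a\ge 2$, see the last section.

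The proof is a descent. We substitute a root of unity for one variable, so
that the dimension drops by exactly one and $|F(0)|$ drops by at least about
$1/2$. The difficulty is that a substitution may destroy many dimensions at
once. We show that, for a well chosen variable, there is essentially only one
value where this happens. Among the sixth roots of unity there are always two
which make $|F(0)|$ small enough. This is why $\Ok$ is needed, although
Theorem \ref{Main} concerns only $\Z$.

Below, irreducible means irreducible over $\C$ unless we say otherwise. A
polynomial is {\it multi-affine} if its degree in each variable is at most one.
For a stable $F$, we denote by $\Lambda(F)$ the lattice and by $C(F)$ the convex
cone generated by $\supp F$.

\section{Proof}

We begin with some standard properties of stable polynomials.

\begin{lemma}
\label{Basic}
Let $F=\sum c_{\alpha}x^{\alpha}\in\C[x_1,\dots,x_N]$ be stable.
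\begin{itemize}
\item[(i)] We have $|F^*|\le |F|$ on $\D^N$, and $F$ is reduced if and only if
it is coprime to $F^*$.
\item[(ii)] Suppose that $F$ is irreducible and Lee--Yang, and involves a
variable $s$. Let $g$ be its leading coefficient in $s$. A polynomial which
vanishes on $\T^N\cap\{F=0,\ g\neq 0\}$ is divisible by $F$.
\item[(iii)] Write $F=\sum_{j=0}^d F_j\,x_N^j$ with $F_j$ free of $x_N$. An
irreducible self-inversive factor of $F_0$ divides every $F_j$. Hence $F_0$ is
reduced if $F$ is reduced, or if $F$ is irreducible and involves $x_N$.
\item[(iv)] Let $\lambda:\Lambda(F)\to\Z^m$ be an isomorphism with
$\lambda(\supp F)\subset \Z_{\ge 0}^m$. Then
$F^{\lambda}=\sum c_{\alpha}y^{\lambda(\alpha)}$ is stable. If $F$ is
irreducible and Lee--Yang, so is $F^{\lambda}$.
\end{itemize}
\end{lemma}

\proof
(i) Apply the maximum principle to $F(rx)^*/F(rx)$ and let $r$ increase to $1$.
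If $W$ is a common factor of $F$ and $F^*$, then $W$ and $W^*$ both divide $F$
and are stable. Thus $|W|=|W^*|$ on $\D^N$, and $W$ is self-inversive.
Conversely, a self-inversive factor of $F$ divides $F^*$.

(ii) Fix the other variables on $\T$ so that $g\neq 0$. The resulting
polynomial in $s$ has no zero in $\D$ by Hurwitz's theorem, and its zeros are
symmetric with respect to $\T$. So they all lie on $\T$. Therefore the resultant
in $s$ of $F$ and the given polynomial vanishes on a dense subset of
$\T^{N-1}$, and hence identically.

(iii) When $x_1,\dots,x_{N-1}\in\D$, the roots in $x_N$ have modulus at least
one, so that $|F_j|\le \binom dj|F_0|$. This persists on $\T^{N-1}$, and we
apply (ii) to the factor.

(iv) Put $\Phi(x,y)=\sum c_{\alpha}x^{\alpha}y^{\lambda(\alpha)}$. For
$y\in\T^m$, the character $\alpha\mapsto y^{\lambda(\alpha)}$ of $\Lambda(F)$
extends to $\Z^N$. Hence $\Phi$ has no zero on $\D^N\times\T^m$. As
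$\Phi(0,y)=c_0$, the Taylor coefficients of $1/\Phi$ in $x$ are polynomials in
$y$. By Cauchy's estimate and the maximum principle, this Taylor series
converges on $\D^N\times\D^m$, so $\Phi$ has no zero there. Let
$x\to(1,\dots,1)$. Since $F^{\lambda}(0)=c_0\neq 0$, Hurwitz's theorem shows
that $F^{\lambda}$ is stable. The symmetry of the coefficients is clearly
preserved, and a factorization of $F^{\lambda}$ would give one of $F$.
\qed
\bigskip

If $F$ is reduced, then by (i)
\begin{equation}
\label{Closure}
F(x)+yF^*(x)
\end{equation}
is an irreducible Lee--Yang polynomial of dimension $\dim F+1$ with the same
constant term, cf.\ \cite{Ruelle:10}. The next lemma goes in the other
direction.

\begin{lemma}
\label{Facet}
Let $G=\sum c_{\alpha}x^{\alpha}$ be an irreducible Lee--Yang polynomial of
dimension $N\ge 1$, and let $C'$ be a facet of $C(G)$. There is a reduced
polynomial of dimension $N-1$ with constant term $G(0)$, whose list of non-zero
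coefficients is $(c_{\alpha})_{\alpha\in C'\cap\,\supp G}$.
\end{lemma}

\proof
Let $\lambda_N\in\Hom(\Lambda(G),\Z)$ be the primitive functional which is
non-negative on $C(G)$ and vanishes on $C'$. We call it the {\it facet
functional} of $C'$. Since every non-empty open cone contains a lattice basis,
$\Hom(\ker\lambda_N,\Z)$ has a basis which is non-negative on $C'$. Extend its
members to $\Lambda(G)$ and add large multiples of $\lambda_N$. This gives an
isomorphism $\lambda=(\lambda_1,\dots,\lambda_N)$ as in Lemma \ref{Basic} (iv).
By (iii), the polynomial $G^{\lambda}(y_1,\dots,y_{N-1},0)$ has the required
properties.
\qed
\bigskip

We now choose the variable for the descent. The first step of the following
proof is a variant of the contraction of Asano \cite{Asano:70}. The second is
modeled on Tutte's arguments about connectivity of matroids \cite{Tutte:66}.

\begin{lemma}
\label{Normal}
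Let $F$ be a reduced polynomial over $\Ok$ with $\dim F=k\ge 1$ and $F(0)=a$.
There is an irreducible multi-affine Lee--Yang polynomial
$G\in\Ok[u,x_1,\dots,x_k]$ of dimension $k+1$ such that
$$
G(u,0)=a+cu,\qquad 0<|c|<|a|,
$$
and $G_{\xi}(x):=G(\xi,x)$ has dimension $k$ for all $\xi\in\T$ with at most
one exception.
\end{lemma}

\proof
By (\ref{Closure}), there are irreducible Lee--Yang polynomials over $\Ok$ of
dimension $N=k+1$ with constant term $a$. Let $G=\sum c_{\beta}x^{\beta}$ be one
with the fewest terms. Let $\lambda$ be a facet functional, and $d$ its maximum
on $\supp G$. As $G$ is self-inversive, the levels $\lambda=0$ and $\lambda=d$
carry the same number $t$ of terms. Lemma \ref{Facet} followed by
(\ref{Closure}) produces a competitor with $2t$ terms. So there are no other
levels, and $d=1$ because $\supp G$ generates $\Lambda(G)$. Thus
\begin{equation}
\label{Two}
\text{every facet functional takes only the values $0$ and $1$ on $\supp G$.}
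\end{equation}
In particular, each extremal ray of $C(G)$ contains exactly one non-zero point
of $\supp G$. We call these points {\it edges}. They span $\Lambda(G)\otimes\R$.

Given an edge $\alpha$, take a complete flag of faces
$\{0\}=C_0\subset C_1\subset\dots\subset C_N$ of $C(G)$ with $\alpha\in C_1$.
Choose a facet functional $\lambda_i$ which vanishes on $C_{i-1}$ but not on
$C_i$, and a point $\alpha_i\in \supp G$ in $C_i\setminus C_{i-1}$. By
(\ref{Two}), the matrix $(\lambda_j(\alpha_i))$ is triangular with ones on the
diagonal. So $\lambda=(\lambda_1,\dots,\lambda_N)$ is an isomorphism onto
$\Z^N$, and $\lambda(\alpha)=(1,0,\dots,0)$. Then $G^{\lambda}(u,x)$ is an
irreducible multi-affine Lee--Yang polynomial with
$G^{\lambda}(u,0)=a+c_{\alpha}u$. The last polynomial is reduced by repeated use
of Lemma \ref{Basic} (iii), so $0<|c_{\alpha}|<|a|$.

It remains to choose $\alpha$. By an $\alpha$-{\it line} we mean a line parallel
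to $\alpha$ which meets $\supp G$. It contains one point of $\supp G$, or two
points $\beta$ and $\beta+\alpha$. In the second case, we say that it is
{\it cancelled by} $\xi$ if $c_{\beta}+\xi c_{\beta+\alpha}=0$. Let
$E(\alpha,\xi)$ be the linear span of $\alpha$ and all $\alpha$-lines not
cancelled by $\xi$, and put
$$
K(\alpha,\xi)=\supp G\setminus E(\alpha,\xi).
$$
Then $G^{\lambda}(\xi,x)$ has dimension $k$ if and only if $K(\alpha,\xi)$ is
empty. A line is cancelled by at most one value, so for fixed $\alpha$ the sets
$K(\alpha,\xi)$ are pairwise disjoint.

If all these sets are empty, any edge will do. Otherwise let $K=K(\alpha,\xi)$
be minimal among the non-empty ones, over all edges and all $\xi\in\T$. Put
$E=E(\alpha,\xi)$. Since the edges span the space, $K$ contains an edge
$\alpha'$. We claim that every non-empty $K'=K(\alpha',\eta)$ contains
$\alpha$. By disjointness there is then at most one such $\eta$, and $\alpha'$
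is the edge we want.

Suppose that $\alpha\in E':=E(\alpha',\eta)$. For $\beta\in K'$, the plane
$\Pi=\beta+\R\alpha+\R\alpha'$ is disjoint from $E'$, so all $\alpha'$-lines in
$\Pi$ are cancelled by $\eta$. Some facet functional is $0$ at $\alpha$ and $1$
at $\alpha'$. By (\ref{Two}), the set $\Pi\cap\supp G$ therefore lies on two
$\alpha$-lines $L$ and $L+\alpha'$, and
$c_{\gamma}=-\eta\, c_{\gamma+\alpha'}$ for all $\gamma\in L$. As
$\alpha'\notin E$, one of these two lines is cancelled by $\xi$. Their
coefficients are proportional, so both are. Thus every $\alpha$-line which meets
$K'$ is cancelled by $\xi$. This gives $E\subset E'$ and $K'\subset K$. But
$\alpha'\in K\setminus K'$, contrary to the minimality of $K$.
\qed
\bigskip

For $\xi\in\T$ we have $G_{\xi}(0)=a+c\xi\neq 0$. Hence $G_{\xi}$ is stable by
Hurwitz's theorem. It is a constant multiple of
$x_1\cdots x_k\,\overline{G_{\xi}}(1/x)$, where the bar conjugates the
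coefficients. So it is Lee--Yang and involves all of $x_1,\dots,x_k$. However,
it may be reducible.

\begin{lemma}
\label{Reducible}
Let $G$ be as in Lemma \ref{Normal}, and suppose that $G_{\eta}$ is reducible
for some $\eta\in\T$. Then $G_{\xi}$ is irreducible for every
$\xi\in\T\setminus\{\eta\}$. If $\dim G_{\xi}<k$ for such a $\xi$, then there is
a reduced polynomial $B$ over $\Ok$ with
$$
\dim B\ge k-2\ge 0,\qquad 3|B(0)|^2\le |a|^2.
$$
\end{lemma}

\proof
Since $G_{\eta}$ is multi-affine, the variables split into two non-empty groups
$x_I$ and $x_J$ with $G_{\eta}=R_I(x_I)R_J(x_J)$. In particular $k\ge 2$. Both
factors are Lee--Yang and involve all their variables, and we may take $R_I$
irreducible. Write $G=F_0+uF_1$ and $P=F_0-\eta F_1$. As $|F_1|\le|F_0|$ on
$\D^k$, the function $H=P/(R_IR_J)$ has non-negative real part there.

Let $s$ be a variable in $x_I$, and $g$ the coefficient of $s$ in $R_I$. Let
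$\zeta$ be a zero of $R_I$ on the torus with $g(\zeta)\neq 0$, and $s_0$ its
$s$-coordinate. Fix the other variables of $x_I$ at their values in $\zeta$, so
that $R_I=g(\zeta)(s-s_0)$. By continuity, $\Re H\ge 0$ when $s$ and the
variables $x_J$ lie in $\D$. Near $s_0$, the argument of $1-s/s_0$ takes all
values in $(-\pi/2,\pi/2)$. Hence
$$
\lim_{s\to s_0}\left(1-\frac s{s_0}\right)H
=-\frac{P(\zeta,x_J)}{s_0\,g(\zeta)\,R_J(x_J)}
$$
is real and non-negative. Being holomorphic in $x_J$, it is constant. By Lemma
\ref{Basic} (ii), the multi-affine polynomial
$P(x_I,x_J)R_J(0)-P(x_I,0)R_J(x_J)$ is divisible by $R_I$, and the quotient is
free of $x_I$. Since $G_{\xi}$ is a linear combination of $P$ and $G_{\eta}$, we
get
\begin{equation}
\label{Split}
G_{\xi}=P_IR_J+R_IP_J
\end{equation}
with multi-affine polynomials $P_I(x_I)$ and $P_J(x_J)$.

Let $\xi\neq\eta$. Then $G_{\xi}$ and $G_{\eta}$ are coprime, because $G$ is
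irreducible. So $h_I=P_I/R_I$ and $h_J=P_J/R_J$ are in lowest terms and depend
on all their variables. If $G_{\xi}$ were reducible, some $s$ in $x_I$ and some
$t$ in $x_J$ would occur in different factors, and
$\partial_s\partial_t\log G_{\xi}$ would vanish. But by (\ref{Split}) it equals
$-\partial_sh_I\,\partial_th_J/(h_I+h_J)^2\neq 0$. This proves the first
assertion.

Now suppose that a non-zero functional $\ell:\Z^k\to\Z$ vanishes on
$\supp G_{\xi}$, and give $x^{\beta}$ the weight $\ell(\beta)$. Let $U_I$ be the
two-dimensional space spanned by $P_I$ and $R_I$, and define $U_J$ likewise.
By (\ref{Split}), $U_I$ is spanned by the coefficients of $G_{\xi}$ as a
polynomial in $x_J$, and these are homogeneous. As $R_I(0)\neq 0$, the space
$U_I$ has a homogeneous basis $B_I,A_I$ of weights $0$ and $e$, say. Similarly
$U_J$ has a homogeneous basis $B_J,A_J$. Its weights are $0$ and $-e$, since
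$G_{\xi}$ is a tensor of rank two and weight zero in $U_I\otimes U_J$. Both
$F_0$ and $F_1$ lie in $U_I\otimes U_J$, so $e=0$ would contradict
$\dim G=k+1$. Thus $e\neq 0$ and
\begin{equation}
\label{Diag}
G_{\xi}=\kappa B_IB_J+\kappa' A_IA_J,\qquad \kappa\kappa'\neq 0.
\end{equation}

Let $m_I$ be the product of the variables in $x_I$, and define $m_J$ likewise.
Since $G_{\xi}$ is self-inversive, the map $p\mapsto m_I\,\overline{p}(1/x_I)$
preserves $U_I$. It reverses the order of the weights, so it exchanges $B_I$ and
$A_I$ up to scalars. As $R_I$ is self-inversive, we may scale the basis so that
$R_I=B_I+A_I$. Rotating the variables, we see that $B_I+\tau A_I$ is stable for
all $\tau\in\T$. So $|A_I|\neq|B_I|$ throughout the polydisc, and
$|A_I|<|B_I|$ because $A_I(0)=0$. Hence $B_I$ is stable, and so is $B_J$.

The product $A_IA_J$ is a monomial multiple of $(B_IB_J)^*$. It is coprime to
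$B_IB_J$: by (\ref{Diag}) a common factor would be the irreducible polynomial
$G_{\xi}$, which involves both groups of variables. Thus $B_IB_J$ is reduced.
Its support and the exponents of $m_I$ and $m_J$ together span a space which
contains $\supp F_0$ and $\supp F_1$. This space must be $\R^k$, so
$\dim B_IB_J\ge k-2$.

Finally, consider the terms of $G$ which have weight zero in $x_I$ and in $x_J$
separately. Their sum has coefficients in $\Ok$, and it is $B_IB_J$ times a
linear polynomial in $u$. As $\Ok$ is a principal ideal domain, we can write it
as $(a'+c'u)B$, where $a',c'\in\Ok$ and $B$ is a constant multiple of $B_IB_J$
with coprime coefficients in $\Ok$. Then $a=a'B(0)$ and $c=c'B(0)$. From
$0<|c'|<|a'|$ we obtain $|a'|^2\ge 3$.
\qed
\bigskip

The arithmetic of the descent is a Euclidean step with two admissible choices.

\begin{lemma}
\label{Euclid}
Let $a,c\in\Ok$ with $0<|c|<|a|$, and let $k$ be a positive integer with
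$4|a|^2\le k^2+3$. There are two sixth roots of unity $\xi$ for which
$$
|a+c\xi|<|a| \quad\text{and}\quad 4|a+c\xi|^2\le (k-1)^2+3.
$$
\end{lemma}

\proof
Among the six numbers $-c\xi$, let $p$ make the smallest angle with $a$, and let
$\rho p$ make the second smallest, where $\rho=(1\pm\sqrt{-3})/2$. These are our
two choices. Both satisfy $|a+c\xi|^2\le |a|^2-\delta$ with
$\delta=|a|^2-|a-\rho p|^2$. Put $q=a-p$ and $\mu=p\overline q$. The angle between
$p$ and $a$ is at most $\pi/6$, and $\Re(q\overline a)>0$ since $|p|<|a|$. Hence
$|\arg\mu|<2\pi/3$. We have $a-\rho p=q+\overline{\rho}p$, and the sign in $\rho$
is the one which makes $\delta$ larger. Therefore
$$
\delta=2\Re(\rho\mu)=\Re\mu+\sqrt3\,|\Im\mu|
=2|\mu|\cos\left(|\arg\mu|-\frac{\pi}3\right)\ge|p||q|.
$$
If neither $p$ nor $q$ is a unit, then $|p|,|q|\ge\sqrt3$ and
$$
\delta\ge |p|+|q|-1+(\sqrt3-1)^2>|a|-\frac12.
$$
If one of them is a unit, then $|a|=|1+\mu|$ and $\Re(1+\mu)>0$. When $\mu$ is
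not real, we have $|\Im\mu|\ge\sqrt3/2$ and again
$$
\delta\ge |a|-1+(\sqrt3-1)|\Im\mu|>|a|-\frac12.
$$
When $\mu$ is real, $|a|$ is an integer and $\delta=|a|-1$. As $|a|>1$, we have
$\delta>0$ in every case.

Let $k=2m$. Then $|a|\le m$, and $|a|^2-\delta\le m^2-m+1$ as required.
Let $k=2m-1$. Then $1<|a|^2\le m^2-m+1$, so $m\ge 2$, and we have to show that
the integer $|a|^2-\delta$ is at most $(m-1)^2$. This is clear if $|a|$ is an
integer. Otherwise
$$
|a|^2-\delta<|a|^2-|a|+\frac12
\le m^2-m+1-\sqrt{m^2-m+1}+\frac12<(m-1)^2+1.
$$
\qed
\bigskip

{\it Proof of Theorem \ref{Dim}.}

Suppose that $F$ is a counterexample with the least value of $|F(0)|$. Put
$a=F(0)$ and $k=\dim F$, so that $4|a|^2\le k^2+3$ and $k\ge 1$. Take $G$ from
Lemma \ref{Normal}. A polynomial $B$ as in Lemma \ref{Reducible} cannot exist.
Indeed it would satisfy the theorem, and we would have
$$
4|a|^2\ge 12|B(0)|^2\ge 3(k-2)^2+12>k^2+4.
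$$
So Lemmas \ref{Normal} and \ref{Reducible} show that $G_{\xi}$ is irreducible
and of dimension $k$ for all $\xi\in\T$ with at most one exception. One of the
two values in Lemma \ref{Euclid} is not exceptional. For this value, Lemma
\ref{Facet} applied to $G_{\xi}$ gives a reduced polynomial over $\Ok$ of
dimension $k-1$ with constant term $a+c\xi$. By Lemma \ref{Euclid}, it is a
smaller counterexample.
\qed
\bigskip

We turn to Pisot numbers. For $\theta\in S$ with minimal polynomial $P$, put
$Q_{\theta}(z)=z^{\deg P}P(1/z)$. Then $Q_{\theta}(0)=1$, and the simple zero
$1/\theta$ is the only zero of $Q_{\theta}$ in $\overline{\D}$. A
{\it $k$-chain over $\theta$} is a polynomial
$F\in\Z[z,z^{-1}][u_1,\dots,u_k]$, multi-affine in $u_1,\dots,u_k$, with the
following properties. Let $F_i$ be obtained from $F$ by putting
$u_{i+1}=\dots=u_k=0$, and write $F_i=F_{i-1}+u_iV_i$. Then
\begin{itemize}
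\item[(a)] $F_0=Q_{\theta}$, and $F$ has no zero on $\T\times\D^k$;
\item[(b)] $V_i\neq 0$ for $1\le i\le k$;
\item[(c)] $|V_i|$ and $|F_{i-1}|$ are not identically equal on
$\T\times\T^{i-1}$ for $1\le i\le k$.
\end{itemize}
Given $F_0=Q_{\theta}$, condition (a) is equivalent to the inequalities
$|V_i|\le|F_{i-1}|$ on $\T\times\overline{\D}^{\,i-1}$. We put
$F^{\dagger}=u_1\cdots u_k\,F(1/z,1/u_1,\dots,1/u_k)$.

\begin{lemma}
\label{Coprime}
If $F$ is a $k$-chain over $\theta$ and $\theta$ is not quadratic, then $F$ and
$F^{\dagger}$ are coprime as Laurent polynomials.
\end{lemma}

\proof
Let $W$ be an irreducible common factor, taken as a polynomial which is not
divisible by any variable. Then $W$ and $W^*$ both divide $F$. If $W$ involves
only $z$, they both divide $Q_{\theta}$. The irreducibility of $Q_{\theta}$ over
$\Q$ then makes it self-inversive, which forces $\theta$ to be quadratic.
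Otherwise let $u_i$ be the last variable in $W$, and write $W=W_0+u_iW_1$.
Neither $W$ nor $W^*$ vanishes on $\T\times\D^k$. This gives $|W_1|\le|W_0|$ and
$|W_0|\le|W_1|$ on the torus. Since $W$ divides $F_i$ with a quotient free of
$u_i$, this contradicts (c).
\qed
\bigskip

The next proposition is close to the description of $S^{(k)}$ in \cite{GH:65}.
We prove the form we need by the compactness method of Dufresnoy and Pisot. Two
classical facts are used, see \cite{Salem:45} and \cite[Chapter 1]{Book:92}.
First, by the theorem of Pisot and Salem, a series $f\in\Z[[z]]$ is rational if
$(1-\theta z)f$ is holomorphic and bounded in $\D$ for some $\theta>1$. Second,
by Fatou's lemma, a rational series in $\Z[[z]]$ is a quotient $A/B$ of coprime
polynomials in $\Z[z]$ with $B(0)=1$.

\begin{prop}
\label{Chain}
If $\theta\in S^{(k)}$, then there is a $k$-chain over $\theta$.
\end{prop}

\proof
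For $k=0$ take $Q_{\theta}$. Assume the statement for $k$, and let
$\theta\in S^{(k+1)}$. Choose distinct $\theta_n\in S^{(k)}$ tending to
$\theta$, and $k$-chains $F^{(n)}$ over them. A bounded interval contains only
finitely many quadratic Pisot numbers, so we may assume that no $\theta_n$ is
quadratic. By Lemma \ref{Basic} (i), applied for each $z\in\T$, the polynomial
$$
G^{(n)}=F^{(n)}+u_{k+1}F^{(n)\dagger}
$$
satisfies (a) and (b) with $k+1$ variables, and (c) for $i\le k$. Denote its
pieces by $F_i^{(n)}$ and $V_i^{(n)}$. We multiply $u_1,\dots,u_{k+1}$ in turn
by powers of $z$, so that the lowest power of $z$ in each $V_i^{(n)}$ is exactly
$z^1$. This preserves the conditions, and $V_{k+1}^{(n)}$ is a power of $z$
times the new $F^{(n)\dagger}$. Now $G^{(n)}\in\Z[z,u]$ and $G^{(n)}(0,u)=1$.

We first pass to the limit. Fix a set $J$ of indices, and let $c_n(z)$ be the
coefficient of $\prod_{j\in J}u_j$ in $G^{(n)}$. Put $u_j=t$ for $j\in J$ and
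$u_j=0$ otherwise. For $z\in\T$ we get a polynomial in $t$ without zeros in
$\D$, so $|c_n|\le|Q_{\theta_n}|$ on $\T$. Hence the functions
$$
\frac{c_n(z)}{Q_{\theta_n}(z)}\cdot\frac{1-\theta_nz}{\theta_n-z}
$$
are holomorphic and bounded by one in $\D$. Along a subsequence they converge
locally uniformly. Each Taylor coefficient of $c_n/Q_{\theta_n}$ is an integer,
so it is eventually constant. For the limit series $f$, the function
$(1-\theta z)f$ is bounded in $\D$. Thus $f=A/B$ as above, and $B$ has no zero in
$\overline{\D}$ except possibly a simple one at $1/\theta$. Every non-constant
factor of $B$ in $\Z[z]$ has constant term $\pm1$, and so has a zero in
$\overline{\D}$. Therefore $B=1$ or $B=Q_{\theta}$.

Doing this for every $J$, we obtain $G\in\Z[z,u]$, multi-affine in $u$, such that
$G(z,0)=Q_{\theta}$ and $G^{(n)}/Q_{\theta_n}$ converges $z$-adically to
$G/Q_{\theta}$ in $\Z[u][[z]]$. Let $F_i$ and $V_i$ be the pieces of $G$, and put
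$$
f_i^{(n)}=V_i^{(n)}/F_{i-1}^{(n)},\qquad f_i=V_i/F_{i-1}.
$$
These belong to $\Z[u][[z]]$, and
\begin{equation}
\label{Cong}
f_i^{(n)}\equiv f_i \pmod{z^{L_n}},\qquad L_n\to\infty.
\end{equation}
We show that $G$ is a $(k+1)$-chain. The coefficient of $z$ in $f_i^{(n)}$ is
not zero, which gives (b).

Fix $u\in\overline{\D}^{\,i-1}$. If $u\in\D^{i-1}$, then
$F^{(n)}_{i-1}(\cdot,u)$ has exactly one zero in $\D$, since no zero crosses $\T$
when $u$ moves to $0$. For $u$ on the boundary it has at most one, by Hurwitz's
theorem. So $f_i^{(n)}(\cdot,u)$ has at most one pole in $\D$, counted with
multiplicity, and modulus at most one on $\T$. Let $b_n$ be the Blaschke factor
of this pole, or $1$ if there is none. Along a subsequence, $b_n$ converges to a
Blaschke factor or a unimodular constant $b$, and $b_nf_i^{(n)}(\cdot,u)$
converges to a holomorphic function bounded by one. By (\ref{Cong}) this
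function is $bf_i(\cdot,u)$. Hence $f_i(\cdot,u)$ also has at most one pole in
$\D$ and modulus at most one on $\T$. This gives (a).

Suppose that (c) fails for some $i$. Let $d$ be the degree of $G$ in $z$, and fix
$u\in\T^{i-1}$. Then $f_i(\cdot,u)$ has modulus one on $\T$ and at most $d$
zeros. For $0<r<1$, the function $f_i-rf_i^{(n)}$ of $z$ has at most two poles in
$\D$, and so at most $d+2$ zeros there by Rouch\'e's theorem. Letting $r\to1$,
we see that $f_i-f_i^{(n)}$ vanishes identically in $z$ as soon as $L_n>d+2$.
This holds for every $u\in\T^{i-1}$, so $f_i^{(n)}=f_i$ for all large $n$.
For $i\le k$ this contradicts (c) for $F^{(n)}$. For $i=k+1$, Lemma
\ref{Coprime} shows that the denominators $F^{(n)}$ agree up to monomial
factors. They are polynomials with constant term $1$, so they are equal. This
is impossible because the $\theta_n$ are distinct.
\qed
\bigskip

{\it Proof of Theorem \ref{Main}.}

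By (\ref{Bertin}), it is enough to show that $a\in S^{(k)}$ implies
$k\le 2a-2$. Let $F$ be a $k$-chain over $a$. The point is that $Q_a=1-az$ has
no zero outside $\D$, so we may invert $z$. For a large integer $L$,
$$
\widetilde F(w,u)=-w\,F(1/w,w^Lu_1,\dots,w^Lu_k)
$$
is a polynomial over $\Z$ with $\widetilde F(w,0)=a-w$. It has no zero on
$\T\times\D^k$. So the number of zeros of $\widetilde F(\cdot,u)$ in $\D$ does
not depend on $u\in\D^k$, and this number is $0$ at $u=0$. Hence $\widetilde F$
is stable. The substitution is an automorphism of the ring of Laurent
polynomials, so $\widetilde F$ is reduced by Lemmas \ref{Coprime} and
\ref{Basic} (i). It contains the monomial $w$. By (b), for each $i$ it also
contains a monomial which involves $u_i$ but none of $u_{i+1},\dots,u_k$.
Therefore $\dim\widetilde F=k+1$, and Theorem \ref{Dim} gives $k+1\le 2a-1$.
\qed

\section{A generalization of Kronecker's theorem}

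The Mahler measure of a non-zero Laurent polynomial $F$ is
$M(F)=\exp\int_{\T^N}\log|F|$, where the integral is taken with respect to
normalized Haar measure. It is at least the modulus of the coefficient at any
vertex of the Newton polytope. Kronecker's theorem in several variables
\cite{Boyd:81,Smyth:81} says that a non-constant irreducible integer polynomial
with $M(F)=1$ is, up to a monomial factor, $\pm 1$ or a cyclotomic polynomial
evaluated at a monomial. So its Newton polytope has dimension at most one.
Theorem \ref{Dim} extends this statement to all polynomials whose measure is
attained at a vertex.

\begin{theorem}
\label{Gen}
Let $F$ be a Laurent polynomial with integer coefficients, irreducible over
$\Q$. Suppose that the coefficient at some vertex of its Newton polytope has
modulus $a=M(F)$. Then the polytope has dimension at most $2a$, and at most $1$
if $a=1$. For every integer $a\ge 2$ the dimension $2a$ occurs.
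\end{theorem}

\proof
Let $N\ge 1$ be the dimension. Move the vertex to the origin, and choose
coordinates on the lattice generated by the support as in the proof of Lemma
\ref{Facet}. This preserves $M(F)$ and the irreducibility. Now $F$ is a polynomial
in $N$ variables which involves $x_N$, with $|F(0)|=a$, and
$F_0=F(x_1,\dots,x_{N-1},0)$ has dimension $N-1$. By Jensen's formula,
$$
\log M(F)=\log a+\int_{\T^N}\sum_{t\in\D,\ F(t\zeta)=0}\log\frac1{|t|}\ d\zeta,
$$
where zeros are counted with multiplicity. So $F(t\zeta)$ has no zero $t\in\D$
for almost all $\zeta\in\T^N$, and then for all $\zeta$ by Hurwitz's theorem. For
each $r<1$, Cauchy's estimate bounds the homogeneous part of degree $n$ of $1/F$
by a constant times $r^{-n}$ on $\T^N$, and hence on $\D^N$. Thus the homogeneous
expansion of $1/F$ converges on $\D^N$, and $F$ is stable.

If $F_0$ were not reduced, then by Lemma \ref{Basic} (iii) the coefficients of
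$F$ in $x_N$ would have a common factor over $\C$, and so over $\Q$. This
contradicts the irreducibility. Theorem \ref{Dim} now gives
$(N-1)^2\le 4(a^2-1)$, which implies both bounds.

For $a\ge 2$, consider
$$
E=\left(a+\sum_{i=1}^{2a-1}\frac{x_i}{1-x_i}\right)\prod_{i=1}^{2a-1}(1-x_i).
$$
Since $\Re\,(x/(1-x))\ge-1/2$ on $\overline{\D}\setminus\{1\}$, the first factor
has real part at least $1/2$. So $E$ vanishes on the closed polydisc only where
two of the variables equal $1$. This set has codimension two in the torus,
whereas the proof of Lemma \ref{Basic} (ii) shows that a non-constant Lee--Yang
polynomial vanishes on a subset of codimension one. Hence $E$ is reduced. Each
$x_i$ has the coefficient $1-a\neq 0$, so $\dim E=2a-1$. This attains the bound
in Theorem \ref{Dim}. The polynomial $E+yE^*$ is irreducible and stable, with
measure $a$ and dimension $2a$.
\qed
\bigskip

Proposition \ref{Chain} holds for every Pisot number, but the inversion of $z$
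in the proof of Theorem \ref{Main} is available only for integers. We have not
determined the order of Bertin's other examples
$(a+\sqrt{a^2+4})/2\in S^{(2a-1)}$, see \cite{Bertin:80,MS:05}. Theorem
\ref{Main} shows that $a$ is an isolated point of $S^{(2a-2)}$. Whether it is
the least point for every $a\ge 3$ is not decided here.

\end{document}
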